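\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\e{\epsilon}
\def\bt{\mathbf{t}}
\def\ol{\overline}
\def\ip#1{\langle #1\rangle}

\title{A short proof of the true complexity theorem for functions on $\F_p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which uniformity norm controls the average of a product of bounded functions
along a system of linear forms on $\F_p^n$? Gowers and Wolf proved that, when
$p$ is not too small, the $U^s$ norm does so if the $s$th powers of the forms
are linearly independent. Their proof rests on the inverse theorem for the
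uniformity norms. Manners later found a proof with polynomial bounds, by
developing a theory of circuits built from the Cauchy-Schwarz inequality. We
give a short, self-contained proof that needs neither. It works for every
prime, gives polynomial bounds, and uses only the inequalities of
Cauchy-Schwarz and Jensen, Parseval's identity and linear algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be a prime, let $G=\F_p^n$, and let $L_1,\dots,L_m$ be linear forms in
$d$ variables with coefficients in $\F_p$. We regard each $L_j$ both as a map
$\F_p^d\to\F_p$ and as a map $G^d\to G$. Call a complex-valued function
\emph{bounded} if its modulus is at most $1$ everywhere. For bounded functions
$f_1,\dots,f_m$ on $G$, write
\[
\Lambda(f_1,\dots,f_m)=\E_{x\in G^d}\prod_{j=1}^m f_j(L_j(x)).
\]
Green and Tao \cite{GT1} showed that a direct use of the Cauchy-Schwarz
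inequality bounds this average by $\|f_j\|_{U^{k+1}}$, where $k$ is a parameter
now known as the Cauchy-Schwarz complexity of the system. Gowers and Wolf
\cite{GW1} discovered that a norm of lower degree is sometimes enough, and
conjectured exactly when. The main theorem of \cite{GW2} confirms their
conjecture in $\F_p^n$ when $p$ is not too small.

\begin{theorem}[{\cite[Theorem 6.1]{GW2}}]\label{gw}
Suppose that $L_1,\dots,L_m$ has Cauchy-Schwarz complexity at most $p$, and
that the functions $L_1^s,\dots,L_m^s$ on $\F_p^d$ are linearly independent for
some $s\le p$. Then for each $\e>0$ there is $c>0$, independent of $n$, such
that $|\Lambda(f,\dots,f)|\le\e$ whenever $f:G\to[-1,1]$ satisfies
$\|f\|_{U^s}\le c$.
\end{theorem}

The proof in \cite{GW2} starts from the inverse theorem of Bergelson, Tao and
Ziegler \cite{BTZ,TZ}, decomposes $f$ into polynomial phases of high rank, and
estimates the resulting exponential sums. Hatami and Lovett \cite{HL} and
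Hatami, Hatami and Lovett \cite{HHL} extended the result, the latter to all
primes, and Green and Tao \cite{GT2} and Altman \cite{A} treated cyclic groups.
All these arguments depend on an inverse theorem. Elementary proofs were found
for special systems in \cite{M1,CGS}, and for all systems by Manners \cite{M2},
who builds several layers of formalism in order to make the Cauchy-Schwarz
inequality carry out computations in multilinear algebra.

Our purpose is to give a much shorter proof. Write $L^{\otimes s}$ for the
multilinear form $(v_1,\dots,v_s)\mapsto L(v_1)\cdots L(v_s)$ on $(\F_p^d)^s$.
We shall prove the theorem in the following stronger form, which is due to
Manners \cite[Theorem 1.1.5]{M2}.

\begin{theorem}\label{main}
Let $p$ be any prime, let $s\ge1$, and suppose that
$L_1^{\otimes s},\dots,L_m^{\otimes s}$ are linearly independent. Then there is
a constant $A=A(p,m)$ such that, for every $n$ and all bounded functions
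$f_1,\dots,f_m$ on $G$,
\[
|\Lambda(f_1,\dots,f_m)|^A\le\min_j\|f_j\|_{U^s}.
\]
\end{theorem}

A linear relation between the $L_j^{\otimes s}$ gives one between the $L_j^s$
on setting $v_1=\dots=v_s$. So Theorem \ref{main} implies Theorem \ref{gw},
with $c=\e^A$. By telescoping it also gives the statement for sets: if
$S\subset G$ has density $\alpha$, then $\Lambda(1_S,\dots,1_S)$ is within
$m\|1_S-\alpha\|_{U^s}^{1/A}$ of $\alpha^m$.

Let us describe the argument. Say that $U^k$ \emph{controls the system with
exponent $A$} if $|\Lambda(f_1,\dots,f_m)|^A\le\min_j\|f_j\|_{U^k}$ for all
bounded $f_1,\dots,f_m$. Control by $U^m$ is easy, so the task is to pass from
$U^{k+1}$ to $U^k$ when $k\ge s$. For motivation, suppose that
$f_j=\omega^{\pi_j}$ for each $j\ge2$, where $\omega=e^{2\pi i/p}$ and $\pi_j$
is a polynomial of degree $k$ with associated $k$-linear form $\kappa_j$. Take
$v_1,\dots,v_k\in\F_p^d$ and $h\in G^k$, and translate $x$ by $\sum_iv_ih_i$.
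This shows that the number $\Lambda=\Lambda(f_1,\dots,f_m)$ satisfies
\begin{equation}\label{model}
\Lambda=\prod_{j\ge2}\omega^{L_j(v_1)\cdots L_j(v_k)\kappa_j(h)}\cdot
\E_x f_1\Bigl(L_1(x)+\sum_iL_1(v_i)h_i\Bigr)b_x(h),
\end{equation}
where $b_x$ is a product of functions that each ignore one of the $h_i$. The
independence hypothesis allows us to multiply together $m$ such identities so
that the phases cancel and exactly one copy of $f_1$ involves all the $h_i$.
Averaging over $h$ then gives $|\Lambda|^m\le\|f_1\|_{U^k}$.

We shall carry out this calculation with no polynomials in it. In Section
\ref{substitute} we replace $f_2,\dots,f_m$ by explicit functions made from
Fourier coefficients of derivatives. In Section \ref{lower} we see how these
functions respond to translation, and in Section \ref{weight} we use them to
build a non-negative weight of large mean that satisfies an exact analogue of
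\eqref{model}. Section \ref{indep} contains the linear algebra, and Section
\ref{proof} completes the proof.

Several of the ideas are borrowed. Lowering the degree one step at a time by
way of dual functions comes from work of Peluse \cite{P} and of Peluse and
Prendiville \cite{PP}. The replacement of one function after another in
Proposition \ref{stash} is what Manners calls stashing, and the choice of a
large Fourier coefficient of each derivative goes back to Gowers \cite{G}. The
closest work is \cite{M2}, to which we owe the plan of joining many copies of
the system so as to imitate a tensor identity, and the insight that the crux is
to move a scalar from one argument of a multilinear form to another. What is
new here is that a change of variables (Lemma \ref{shift}) and a telescoping
product (Proposition \ref{identity}) can do all the work of the circuits of
\cite{M2}. The price is a larger exponent: we obtain
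$\log A\le m^{O(m)}\log p$, whereas \cite{M2} gives
$\log A=O(m^3(\log m+\log\log 10p))$.

\section{A substitute for the inverse theorem}\label{substitute}

We begin with notation. All averages written with $\E$ are uniform,
$\ip{f,g}=\E_xf(x)\ol{g(x)}$, and $\mathcal C$ denotes complex conjugation. If
$u$ is a tuple of scalars and $h$ is a tuple of elements of $G$, then
$u\cdot h=\sum_iu_ih_i$. For $t\in G^r$ we set
\[
\Delta_tg(x)=\prod_{\e\in\{0,1\}^r}\mathcal C^{|\e|}g(x+\e\cdot t),
\qquad\text{so that}\qquad
\|g\|_{U^r}^{2^r}=\E_{x,t}\Delta_tg(x).
\]

Fix $k\ge2$. By a \emph{dual family} for a bounded function $g$ we mean a
family of functions
\begin{equation}\label{psi}
\psi_t(x)=\chi_t(x)\prod_{\e\in\{0,1\}^{k-1}\setminus\{0\}}
\mathcal C^{|\e|}g(x+\e\cdot t),\qquad t\in G^{k-1},
\end{equation}
where each $\chi_t$ is a character of $G$. Nothing is assumed about how
$\chi_t$ depends on $t$. The functions $\psi_t$ are bounded, and they will play
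the part of polynomial phases of degree $k$. Their advantage is that the
corresponding inverse theorem is immediate.

\begin{lemma}\label{inverse}
Every bounded function $g$ has a dual family such that
\[
\E_t|\E_xg(x)\psi_t(x)|^2\ge\|g\|_{U^{k+1}}^{2^{k+1}}.
\]
\end{lemma}

\begin{proof}
If $\phi$ is bounded, then
$\|\phi\|_{U^2}^4=\sum_\chi|\E\phi\chi|^4\le\max_\chi|\E\phi\chi|^2$ by
Parseval's identity. Let $\chi_t$ be a character that attains the maximum for
$\phi=\Delta_tg$. The result follows because $g\psi_t=\chi_t\Delta_tg$ and
$\E_t\|\Delta_tg\|_{U^2}^4=\|g\|_{U^{k+1}}^{2^{k+1}}$.
\end{proof}

Suppose that we have a bounded function $f_1$ and, for each $j=2,\dots,m$, a
dual family $(\psi_{j,t})$ with characters $\chi_{j,t}$. For
$\bt=(t_2,\dots,t_m)$ and $\bt'$ in $T=(G^{k-1})^{m-1}$, define
\begin{align*}
\lambda(\bt)&=\Lambda(f_1,\psi_{2,t_2},\dots,\psi_{m,t_m}),\\
B(\bt,\bt')&=\lambda(\bt)\ol{\lambda(\bt')}
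\prod_{j=2}^m\ip{\psi_{j,t_j'},\psi_{j,t_j}}.
\end{align*}
Note that $B$ is a Gram matrix. Indeed,
$B(\bt,\bt')=\ip{\Phi_\bt,\Phi_{\bt'}}$, where
\[
\Phi_\bt(z_2,\dots,z_m)=\lambda(\bt)\prod_{j=2}^m\ol{\psi_{j,t_j}(z_j)}.
\]
In particular, its mean $\E B=\|\E_\bt\Phi_\bt\|_2^2$ is non-negative.

\begin{proposition}\label{stash}
Suppose that the forms are non-zero and that $U^{k+1}$ controls the system with
exponent $A$. Let $f_1,\dots,f_m$ be bounded, with
$|\Lambda(f_1,\dots,f_m)|=\delta$. Then the dual families can be chosen so that
$\E B\ge\delta^{2D}$, where $D=(2^{k+2}A)^{m-1}$.
\end{proposition}

\begin{proof}
We replace $f_2,\dots,f_m$ in turn by other bounded functions. Suppose that
when we come to $f_j$ the average has modulus $\eta$. Let $g_j(y)$ be the
average of $\prod_{l\ne j}f_l(L_l(x))$ over all $x$ with $L_j(x)=y$, using the
current functions $f_l$. Then $g_j$ is bounded, and putting any function $f$ in
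the $j$th place gives $\Lambda$ the value $\E fg_j$. Taking $f=f_j$ shows that
$\|g_j\|_2\ge\eta$. Taking $f=\ol{g_j}$ therefore gives a value of at least
$\eta^2$, so $\|g_j\|_{U^{k+1}}\ge\eta^{2A}$ by hypothesis.

Let $(\psi_{j,t})$ be the family that Lemma \ref{inverse} provides for $g_j$,
let $\rho_j(t)=\E_zg_j(z)\psi_{j,t}(z)$, and replace $f_j$ by the bounded
function $\E_t\ol{\rho_j(t)}\psi_{j,t}$. The new value of $\Lambda$ is
$\E_t|\rho_j(t)|^2\ge\eta^{2^{k+2}A}$.

After all $m-1$ replacements we have
\[
\delta^D\le\Bigl|\E_\bt\lambda(\bt)\prod_{j=2}^m\ol{\rho_j(t_j)}\Bigr|
=|\ip{\E_\bt\Phi_\bt,\,g_2\otimes\dots\otimes g_m}|\le\|\E_\bt\Phi_\bt\|_2,
\]
and it remains to square both sides.
\end{proof}

\section{Basic properties of lower-order functions}\label{lower}

Call a function of $h=(h_1,\dots,h_k)\in G^k$ \emph{lower-order} if it is a
convex combination of products $b_1\cdots b_k$, where each $b_i$ is bounded and
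does not depend on $h_i$. Products, complex conjugates and convex combinations
of lower-order functions are lower-order. The following standard lemma is the
reason that we never need to keep track of such functions.

\begin{lemma}\label{cs}
If $f:G\to\C$, $y\in G$ and $b$ is lower-order, then
\[
|\E_hf(y+h_1+\dots+h_k)b(h)|\le\|f\|_{U^k}.
\]
\end{lemma}

\begin{proof}
We may assume that $b=b_1\cdots b_k$. Apply the Cauchy-Schwarz inequality $k$
times, at the $i$th step duplicating $h_i$ and discarding all copies of $b_i$.
This bounds the $2^k$th power of the left-hand side by
\[
\E_{h^0,h^1\in G^k}\prod_{\e\in\{0,1\}^k}
\mathcal C^{|\e|}f(y+h_1^{\e_1}+\dots+h_k^{\e_k})=\|f\|_{U^k}^{2^k}.\qedhere
\]
\end{proof}

The next lemma contains all that we need to know about the structure of a dual
family. It says that if we translate $x$ in $k$ directions, and compensate for
all but one of them by translating $t$, then only the character survives.

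\begin{lemma}\label{shift}
Let $(\psi_t)$ be a dual family. Fix $x\in G$, $t\in G^{k-1}$, $u\in\F_p^k$ and
$1\le i\le k$, and write $t(h)=t-(u_lh_l)_{l\ne i}$. Then
\[
\psi_{t(h)}(x+u\cdot h)=\chi_{t(h)}(h_i)^{u_i}\,b(h)
\]
for some lower-order function $b$.
\end{lemma}

\begin{proof}
We look at the factors in \eqref{psi}. The character contributes
$\chi_{t(h)}(h_i)^{u_i}$ times $\chi_{t(h)}(x+\sum_{l\ne i}u_lh_l)$, and the
latter does not depend on $h_i$. If we index the coordinates of $t$ and $\e$ by
the integers $l\ne i$, then each remaining factor is, up to conjugation,
\[
g\Bigl(x+\e\cdot t+u_ih_i+\sum_{l\ne i}(1-\e_l)u_lh_l\Bigr).
\]
Since $\e\ne0$, some $\e_l$ equals $1$, and then this factor does not depend on
$h_l$.
\end{proof}

\section{A weight that behaves multilinearly}\label{weight}

Lemma \ref{shift} brings just one of the scalars $u_1,\dots,u_k$ into the
exponent, whereas \eqref{model} has their product. To collect them all we shall
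use $k$ values of $\bt$, one for each direction, joined in a path. With $B$ as
in Section \ref{substitute}, define $W:T\to[0,1]$ by
\[
W(\bt^k)=\E_{\bt^1,\dots,\bt^{k-1}\in T}
\prod_{i=1}^{k-1}|B(\bt^i,\bt^{i+1})|^{2p}.
\]

\begin{lemma}\label{large}
We have $\E W\ge(\E B)^{2p(k-1)}$.
\end{lemma}

\begin{proof}
The kernel $K=|B|^{2p}$ is the Gram matrix of the vectors
$(\Phi_\bt\otimes\ol{\Phi_\bt})^{\otimes p}$, so it defines a positive
semidefinite operator on $L^2(T)$. Expanding the unit vector $\mathbf 1$ in
eigenvectors and applying Jensen's inequality, we obtain
\[
\E W=\ip{K^{k-1}\mathbf 1,\mathbf 1}\ge\ip{K\mathbf 1,\mathbf 1}^{k-1}
=(\E|B|^{2p})^{k-1}\ge(\E B)^{2p(k-1)}.\qedhere
\]
\end{proof}

We now come to the analogue of \eqref{model}. It is essential that the
functions $\theta_j$ below do not depend on $v_1,\dots,v_k$. Their values are
$p$th roots of unity, so they can be raised to powers in $\F_p$.

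\begin{proposition}\label{identity}
Fix $\bt\in T$. For $h\in G^k$, define $\bt(h)\in T$ and $\theta_j(h)$ by
\[
t_j(h)=t_j-(h_1,\dots,h_{k-1}),\qquad\theta_j(h)=\chi_{j,t_j(h)}(h_k).
\]
Then for any $v_1,\dots,v_k\in\F_p^d$ we can write
\[
W(\bt(h))=F(h)\prod_{j=2}^m\theta_j(h)^{L_j(v_1)\cdots L_j(v_k)},
\]
where $F$ is a convex combination of functions
$f_1(y+\sum_iL_1(v_i)h_i)\,b(h)$ with $y\in G$ and $b$ lower-order.
\end{proposition}

\begin{proof}
Write $u_{j,i}=L_j(v_i)$ and $\bt^k=\bt$. Given $\bt^1,\dots,\bt^{k-1}$, define,
for $1\le i\le k$ and $2\le j\le m$,
\begin{align*}
t_j^i(h)&=t_j^i-(h_1,\dots,h_{i-1},u_{j,i+1}h_{i+1},\dots,u_{j,k}h_k),\\
\theta_{j,i}(h)&=\chi_{j,t_j^i(h)}(h_i).
\end{align*}
Thus $\bt^k(h)=\bt(h)$ and $\theta_{j,k}=\theta_j$. Translating the variables
of averaging in the definition of $W$ gives
\begin{equation}\label{path}
W(\bt(h))=\E_{\bt^1,\dots,\bt^{k-1}}
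\prod_{i=1}^{k-1}|B(\bt^i(h),\bt^{i+1}(h))|^{2p}.
\end{equation}
Fix $\bt^1,\dots,\bt^{k-1}$. When we write $|B|^{2p}=B^p\ol B^p$ and expand,
the product in \eqref{path} breaks up into factors of the form
\[
\lambda(\bt^i(h))\qquad\text{and}\qquad
I_{j,i}(h)=\E_z\,\psi_{j,t_j^{i+1}(h)}(z)\,\ol{\psi_{j,t_j^i(h)}(z)},
\]
together with their conjugates. Every one of these factors is lower-order,
because $\bt^i(h)$ does not depend on $h_i$. However, we have a second way of
evaluating some of them.

First, in the average that defines $\lambda(\bt^1(h))$, translate $x$ by
$\sum_iv_ih_i$. (Here $v_ih_i\in G^d$ is obtained by multiplying $h_i$ by each
coordinate of $v_i$.) This translates $L_j(x)$ by $\sum_iu_{j,i}h_i$. Applying
Lemma \ref{shift} in direction $1$ for each $j\ge2$, we find that
\begin{equation}\label{start}
\lambda(\bt^1(h))=\prod_{j=2}^m\theta_{j,1}(h)^{u_{j,1}}\cdot
\E_xf_1\Bigl(L_1(x)+\sum_iL_1(v_i)h_i\Bigr)b_x(h),
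\end{equation}
where each $b_x$ is lower-order.

Secondly, in the average that defines $I_{j,i}(h)$, translate $z$ by
$u\cdot h$, where $u=(1,\dots,1,u_{j,i+1},\dots,u_{j,k})$ begins with $i$ ones.
For this $u$ we have both
\[
t_j^{i+1}(h)=t_j^{i+1}-(u_lh_l)_{l\ne i+1}\qquad\text{and}\qquad
t_j^i(h)=t_j^i-(u_lh_l)_{l\ne i}.
\]
So Lemma \ref{shift} applies to the first function in direction $i+1$ and to
the second in direction $i$. The phases that it produces do not depend on $z$,
and therefore
\begin{equation}\label{step}
I_{j,i}(h)=\theta_{j,i+1}(h)^{u_{j,i+1}}\,\theta_{j,i}(h)^{-1}\,b_{j,i}(h),
\end{equation}
where $b_{j,i}$ is lower-order.

Now let $c_{j,i}\in\{0,\dots,p-1\}$ represent $u_{j,1}\cdots u_{j,i}$. In our
product, use \eqref{start} for one copy of $\lambda(\bt^1(h))$, use
\eqref{step} for $c_{j,i}$ of the $p$ copies of each $I_{j,i}$, and regard all
the other factors simply as lower-order functions. For each $j$ the phases
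telescope:
\[
\theta_{j,1}^{c_{j,1}}\prod_{i=1}^{k-1}
\theta_{j,i+1}^{c_{j,i+1}}\theta_{j,i}^{-c_{j,i}}
=\theta_{j,k}^{c_{j,k}}=\theta_j^{L_j(v_1)\cdots L_j(v_k)}.
\]
The right-hand side does not depend on $\bt^1,\dots,\bt^{k-1}$, so it comes
outside the average in \eqref{path}. What is left is a function $F$ of the
required form.
\end{proof}

\section{Systems with independent tensor powers}\label{indep}

The independence hypothesis has played no part so far. We shall use it through
three simple lemmas. The first is a version of an observation in
\cite[Section 5]{GW2}.

\begin{lemma}\label{up}
If $L_i^{\otimes s}$ is not in the span of the other $L_j^{\otimes s}$, then
the same is true with $s$ replaced by any $k\ge s$.
\end{lemma}

\begin{proof}
The form $L_i$ is non-zero, so we can choose $w$ with $L_i(w)=1$. If
$L_i^{\otimes k}=\sum_{j\ne i}c_jL_j^{\otimes k}$, then setting the last $k-s$
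arguments equal to $w$ gives a contradiction.
\end{proof}

The second lemma tells us which $m$ identities to multiply together.

\begin{lemma}\label{vectors}
If $L_1^{\otimes k},\dots,L_m^{\otimes k}$ are linearly independent, then there
are vectors $v_{r,i}\in\F_p^d$, for $1\le r\le m$ and $1\le i\le k$, with the
following properties.
\begin{itemize}
\item[(i)] $L_1(v_{1,i})=1$ for every $i$.
\item[(ii)] For each $r\ge2$ there is some $i$ with $L_1(v_{r,i})=0$.
\item[(iii)] $\sum_{r=1}^mL_j(v_{r,1})\cdots L_j(v_{r,k})=0$ for every $j\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a basis $e_1,\dots,e_d$ of $\F_p^d$ such that $L_1(e_1)=1$ and $L_1$
vanishes on $e_2,\dots,e_d$. Consider the matrix with entries
$L_j(e_{a_1})\cdots L_j(e_{a_k})$, whose rows are indexed by $j$ and whose
columns are indexed by $a\in\{1,\dots,d\}^k$. It has rank $m$, so
$(1,0,\dots,0)$ is a linear combination of $m$ distinct columns, with
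coefficients $c_a$, say. The first row is $1$ at $a=(1,\dots,1)$ and $0$
elsewhere, so that column must occur, with coefficient $1$. Take
$(v_{r,1},\dots,v_{r,k})$ to run through the $m$ tuples
$(c_ae_{a_1},e_{a_2},\dots,e_{a_k})$, starting with $a=(1,\dots,1)$.
\end{proof}

The third lemma is the usual generalized von Neumann inequality (compare
\cite{GT1}), in a crude form that is enough to start the descent.

\begin{lemma}\label{gvn}
If $L_1^{\otimes s},\dots,L_m^{\otimes s}$ are linearly independent for some
$s$, then $U^k$ controls the system with exponent $1$ for every $k\ge m$.
\end{lemma}

\begin{proof}
By symmetry it is enough to consider $f_1$. No form is zero or a multiple of
another, so there are $v_1,\dots,v_k$ with $L_1(v_i)=1$ for all $i$ and
$L_j(v_j)=0$ for $2\le j\le m$. In the definition of $\Lambda$, translate $x$
by $\sum_iv_ih_i$ and average over $h$. The first factor becomes
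$f_1(L_1(x)+h_1+\dots+h_k)$, and for $j\ge2$ the $j$th factor does not depend
on $h_j$. Now apply Lemma \ref{cs} for each $x$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

We can now lower the degree by one.

\begin{proposition}\label{descent}
Let $k\ge2$ and let $L_1^{\otimes k},\dots,L_m^{\otimes k}$ be linearly
independent. If $U^{k+1}$ controls the system with exponent $A$, then $U^k$
controls it with exponent $4pm(k-1)(2^{k+2}A)^{m-1}$.
\end{proposition}

\begin{proof}
Let $f_1,\dots,f_m$ be bounded and let $\delta=|\Lambda(f_1,\dots,f_m)|$. The
hypotheses are symmetric in the forms, so it is enough to bound $\|f_1\|_{U^k}$
from below. Choose dual families as in Proposition \ref{stash}. By Lemma
\ref{large}, the resulting weight satisfies $\E W\ge\delta^{4p(k-1)D}$, where
$D=(2^{k+2}A)^{m-1}$.

Fix $\bt\in T$. Apply Proposition \ref{identity} to each of the $m$ tuples
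$(v_{r,1},\dots,v_{r,k})$ of Lemma \ref{vectors}, obtaining functions
$F_1,\dots,F_m$, and multiply the $m$ identities together. By (iii) the powers
of each $\theta_j$ cancel, which leaves
\[
W(\bt(h))^m=F_1(h)F_2(h)\cdots F_m(h).
\]
By (ii), the functions $F_2,\dots,F_m$ are lower-order. By (i), the whole
product is therefore a convex combination of functions
$f_1(y+h_1+\dots+h_k)b(h)$ with $b$ lower-order. Hence
$\E_hW(\bt(h))^m\le\|f_1\|_{U^k}$, by Lemma \ref{cs}.

Finally, average over $\bt$. For each $h$ the map $\bt\mapsto\bt(h)$ is a
translation of $T$, and $W$ is non-negative, so
\[
\|f_1\|_{U^k}\ge\E W^m\ge(\E W)^m\ge\delta^{4pm(k-1)D}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $s=1$, then the $L_j(x)$ are independent and uniformly distributed, so
$|\Lambda(f_1,\dots,f_m)|=\prod_j|\E f_j|\le\min_j\|f_j\|_{U^1}$. If $s\ge m$,
then the result is Lemma \ref{gvn}. Otherwise, Lemma \ref{gvn} gives control by
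$U^m$, and Lemma \ref{up} allows us to apply Proposition \ref{descent} with
$k=m-1,m-2,\dots,s$ in turn. The final exponent is bounded in terms of $p$
and~$m$.
\end{proof}

\section{Remarks on the off-diagonal case}

Gowers and Wolf also prove a version of their theorem in which each function
$f_i$ is assumed to be small in its own norm $U^{s_i}$
\cite[Theorem 7.2]{GW2}. That result is contained in the following corollary.

\begin{corollary}
Suppose that for every $i$ the function $L_i^{s_i}$ is not in the span of the
$L_j^{s_i}$ with $j\ne i$, and let $s_l$ be the largest of the $s_i$. Then
$|\Lambda(f_1,\dots,f_m)|^{A(p,m)}\le\|f_l\|_{U^{s_l}}$ for all bounded
$f_1,\dots,f_m$.
\end{corollary}

\begin{proof}
For each $i$, the form $L_i^{\otimes s_i}$ is not in the span of the other
$L_j^{\otimes s_i}$. By Lemma \ref{up}, the forms
$L_1^{\otimes s_l},\dots,L_m^{\otimes s_l}$ are linearly independent, so
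Theorem \ref{main} applies.
\end{proof}

For qualitative control of $\Lambda$ by $\|f_1\|_{U^s}$ it is known to be
enough that $L_1^{\otimes s}$ should lie outside the span of the other
$L_j^{\otimes s}$ \cite{HL,HHL}. Our argument does not reach that later result,
because Proposition \ref{stash} needs control in each of the other places. In
particular, it does not answer the following question, to which Manners
\cite{M2} conjectures a positive answer.

\begin{problem}
Suppose only that $L_1^{\otimes s}$ is not in the span of
$L_2^{\otimes s},\dots,L_m^{\otimes s}$. Is there a constant $A$, independent
of $n$, such that $|\Lambda(f_1,\dots,f_m)|^A\le\|f_1\|_{U^s}$ for all bounded
$f_1,\dots,f_m$?
\end{problem}

\end{document}
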